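# Tunneling Between Two-Dimensional Fermi Liquids in a Weak Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the tunneling spectrum of two-dimensional electron gases (2DEGs) with matched densities at filling factors $\nu\gg1$, starting from the forward-scattering Hamiltonian of Fermi liquid theory. We neither project onto one Landau level nor expand in the interaction. For any stable set of Landau parameters $F_m$, we prove that as $B\to0$ the spectrum becomes a function of $eV/\hbar\omega_c$, determined by a variational problem with kernel $[\sum_mJ_m^2(qR_c)/(1+F_m)]^{-1}-1$. The gap is therefore linear in $B$, and we bound its slope from above and below. The same calculation gives inter-Landau-level peaks in a clean sample.

---

A perpendicular magnetic field suppresses low-bias tunneling between parallel 2DEGs [1]. For $\nu<1$ this Coulomb gap is attributed to the slow relaxation of the injected charge [2]. At weak fields three lengths matter: the electron spacing $k_F^{-1}$, the magnetic length $l_B$, and the cyclotron radius $R_c=k_Fl_B^2$. They separate as $\nu=(k_Fl_B)^2$ grows.

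Turner *et al.* [3] followed the gap up to $\nu\approx10$ and found it linear in $B$, close to $0.45\hbar\omega_c$. The hydrodynamic theory then available gave $B^2$ [4]. A linear gap was later obtained by Levitov and Shytov [5] from a Gaussian bosonized action with a density–density interaction, and by Koulakov, Fogler and Shklovskii [6] from a Hartree–Fock state of stripes or bubbles. The latter is now the standard theory. It rests on the single-level Hamiltonian of Aleiner and Glazman [7], and Moessner and Chalker [8] argued diagrammatically that Hartree–Fock theory becomes exact within one high Landau level (LL). However, the reduction to one level requires an interaction parameter $r_s\ll1$, whereas the experiment has $r_s\approx1.8$.

Here we remove the restriction to weak coupling. Within Fermi liquid theory, we prove that the linear law is asymptotically exact at any stable interaction strength, even when the self-consistent potential is comparable to $\hbar\omega_c$. We also find the lineshape and the effective interaction to all orders in the $F_m$.

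Our model is Landau's Hamiltonian, linearized at the Fermi surface. Applying it to a real 2DEG is the usual assumption of Fermi liquid theory, which we do not prove. In a magnetic field it describes chiral fermions on a circle [9–11].

Let $\alpha=1,\dots,g$ label spin and layer. We measure lengths in units of $R_c$, and energies in units of $\hbar\omega_c=\hbar eB/m^*$, where $m^*$ is the quasiparticle mass. An electron with guiding center $\mathbf R$ and cyclotron phase $\theta$ is at $\mathbf R+\mathbf e(\theta)$, where $\mathbf e=(\cos\theta,\sin\theta)$. Level $n\in\mathbb Z$ has wavefunction $e^{in\theta}$ and energy $n+\frac12$. On a torus of side $L$ it holds $M=\nu L^2/2\pi$ states per flavor. The plane waves $e^{i\mathbf q\cdot\mathbf R}$ act as $M\times M$ magnetic translations, with $\tau_{\mathbf q}\tau_{\mathbf p}=e^{-i\mathbf q\wedge\mathbf p/2\nu}\tau_{\mathbf q+\mathbf p}$.

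A *symbol* $w(\theta,\mathbf R)$ is a $g\times g$ matrix function, smooth in $\theta$ and a trigonometric polynomial in $\mathbf R$. Replacing its plane waves by $\tau_{\mathbf q}$ gives a one-body operator $\hat w$. A prime on a symbol denotes $\partial_\theta$ and a bar denotes the average over $\theta$. We write $\langle\cdot\rangle$ for the average over $\theta$ and $\mathbf R$, and $(w,v)=\langle\operatorname{tr}wv\rangle$. Quantum expectations carry the state as a subscript.

Let $N(\cdot)$ denote second quantization, normal ordered with the levels $n<0$ filled, and put $A(w)=N(\hat w)/M$. The kinetic energy is $T=N(-i\partial_\theta+\frac12)\ge0$.

The Landau operator $F$ acts on flavor-diagonal symbols. In the orthonormal basis $e^{i\mathbf q\cdot(\mathbf R+\mathbf e(\theta))+im\theta}$, it multiplies each coefficient vector by a real symmetric matrix $F_m=F_{-m}$. We set $F_m=0$ beyond arbitrary finite cutoffs in $|m|$ and $q$, and assume Pomeranchuk stability, $1+F_m>0$. A gate makes the Coulomb part of $F_0$ finite. Let $b_k$ be real orthonormal eigenfunctions of $F$ with nonzero eigenvalues $f_k>-1$. Then

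$$H=T-MA(\mu)+\frac M2\sum_kf_kA(b_k)^2. \tag{1}$$

The constant diagonal matrix $\mu$ contains the gate voltages and the Zeeman energy. The weak field limit is $M\to\infty$ at fixed $L$, $F$ and $\mu$.

Let $\Psi$ be a ground state with energy $E$. The tunneling density of states $g_\alpha(\omega)$ is the electron spectral function, summed over the orbitals of flavor $\alpha$ and divided by $M$. If flavors 1 and 2 have the same spin and lie in different layers, a uniform barrier couples them through $X=N(|1\rangle\langle2|)$. The golden-rule current at bias energy $V$ is proportional to

$$I(V)=M^{-1}\big\langle X^\dagger\delta(V-H+E)X-X\,\delta(V+H-E)X^\dagger\big\rangle_\Psi .$$

Both spectra are controlled by local filling factors $x_\alpha(\mathbf R)$, counted from the reference Fermi sea. Define

$$\chi(q)=\sum_{m\in\mathbb Z}J_m^2(q)\,(1+F_m)^{-1},\qquad u(q)=\chi(q)^{-1}-1, \tag{2}$$

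$$\mathcal E[x]=\sum_\alpha\langle k(x_\alpha)-\mu_\alpha x_\alpha\rangle+\tfrac12(x,ux). \tag{3}$$

Here $J_m$ is a Bessel function, and $k(x)$ interpolates linearly between the values $n^2/2$ at the integers. For a minimizer $x$ of $\mathcal E$, put

$$\rho=(1+F)^{-1}\chi^{-1}x,\quad U=F\rho,\quad \phi=ux,\quad \epsilon_{\alpha n}=n+\tfrac12+\phi_\alpha-\mu_\alpha. \tag{4}$$

Finally, let $D=U_1-U_2$ and $d=\phi_1-\phi_2-\mu_1+\mu_2$. Let $z_j(\mathbf R)$ be the Fourier coefficients in $\theta$ of $e^{iS}$, where $S'=D-\bar D$.

**Result 1.** *Every sequence of pure or mixed ground states with $M\to\infty$ has a subsequence along which*

$$g_\alpha(\omega)\to\mathsf E\sum_n\big\langle\delta(\omega-\epsilon_{\alpha n})\big\rangle, \tag{5}$$

*where $\mathsf E$ is an average over minimizers of $\mathcal E$. Suppose also that either (i) the layers do not interact and are in a product state with definite particle numbers, or (ii) no minimizer has $d$ identically equal to an integer. Then*

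$$VI(V)\to V\,\mathsf E\sum_j\big\langle|z_j|^2\,(j+x_2-x_1)\,\delta(V-j-d)\big\rangle. \tag{6}$$

*Both limits hold when integrated against continuous functions of compact support.*

The right-hand sides do not contain $B$, so every feature of the limiting spectrum lies at a fixed multiple of $\hbar\omega_c$. Case (ii) allows interlayer interactions. The proof uses the asymptotic commutativity of collective variables, an idea from quantum mean-field theory [12]. It has five steps, in which the constants $C$ and $c$ are independent of $M$.

*(a) Estimates from bosonization.* The standard current algebra is

$$[T,N(\hat w)]=-iN(\hat w'),\qquad [N(\hat w),N(\hat v)]=N([\hat w,\hat v])-i\,\overline{\operatorname{Tr}\hat w\hat v'}. \tag{7}$$

For any orthonormal basis $|i\rangle$ of $\mathbb C^{gM}$, put $r_{ij}=N(|i\rangle\langle i|e^{ij\theta})$. The charges $Q_i=r_{i0}$ are integers, and for $j>0$ the $r_{ij}/\sqrt j$ are independent boson creation operators. Kronig's identity [13] states that

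$$T=\sum_i\Big(\tfrac12Q_i^2+\sum_{j>0}r_{ij}r_{i,-j}\Big). \tag{8}$$

Apply this in the eigenbasis of a Hermitian matrix $a$. The Schwarz inequality gives $\|N(ae^{ij\theta})\Phi\|^2\le\|a\|_2^2\langle2T+|j|\rangle_\Phi$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Splitting general matrices $a_j$ into Hermitian and anti-Hermitian parts, we find

$$\Big\|N\Big(\sum_ja_je^{ij\theta}\Big)\Phi\Big\|\le C\sum_j(1+|j|)^{1/2}\|a_j\|_2\,\|(1+T)^{1/2}\Phi\|. \tag{9}$$

With $t=T/M$ and $y=1+t$, this implies $A(w)^\dagger A(w)\le C_wy$.

We next choose a basis in which the $\tau_{\mathbf q}$ are nearly diagonal. They are generated by the clock and shift matrices. Divide the eigenbasis of the clock into consecutive blocks of length about $\sqrt M$, and Fourier transform within each block. The clock is constant on each block up to $O(M^{-1/2})$. The shift differs from the blockwise cyclic shift by a bounded matrix of rank $O(\sqrt M)$. Hence, for fixed $\mathbf q$,

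$$\|\tau_{\mathbf q}-\operatorname{diag}(e^{i\mathbf q\cdot\mathbf R_i})\|_2=O(M^{1/4}),$$

where the points $\mathbf R_i$ become uniformly distributed. Let $A_0(w)$ be $A(w)$ with this diagonal replacement. By Eq. (9),

$$\|(A(w)-A_0(w))\Phi\|\le C_wM^{-1/4}\|y^{1/2}\Phi\|. \tag{10}$$

*(b) Stability and moments.* Truncate each $b_k$ to harmonics $|j|\le j_0$ in $\theta$, and call the result $\tilde b_k$. Bessel's inequality and Eq. (8) give

$$\sum_k\|A_0(\tilde b_k)\Phi\|^2\le\frac{1+o(1)}M\sum_{i,\,|j|\le j_0}\|r_{ij}\Phi\|^2\le(1+o(1))\langle2t+gj_0^2\rangle_\Phi .$$

Equations (9) and (10) control the omitted parts. So $\sum_kA(b_k)^2\le(2+\eta)t+C_\eta$ for any $\eta>0$ and large $M$. Since $f_k>-1$,

$$cy-C\le H/M\le Cy. \tag{11}$$

As $T$ has compact resolvent, ground states exist.

Let $\Psi_s$ be the component of $\Psi$ with $T=s$, and take $h=\min(y,Y)^n$. The eigenvalue equation gives the localization identity

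$$\langle h(H-E)h\rangle_\Psi=-\tfrac12\sum_{s\ne s'}(h_s-h_{s'})^2\langle\Psi_s|H|\Psi_{s'}\rangle .$$

By Eq. (9), the block of $H$ connecting $s$ to $s+j$ has norm at most $C_j(M+s)$, where $C_j$ decays faster than any power. Also,

$$(h_s-h_{s+j})^2\le n^2(1+|j|)^{n+2}\,h_sh_{s+j}/M^2 .$$

The right side of the identity is therefore at most $C_nM^{-1}\langle h^2y\rangle_\Psi$. By Eq. (11), the left side is at least $M\langle h^2(cy-C)\rangle_\Psi$. For large $M$ it follows that $\langle h^2y\rangle_\Psi\le C_0\langle h^2\rangle_\Psi$, with $C_0$ independent of $n$ and $Y$. At least half of $\langle h^2\rangle_\Psi$ then comes from $y\le2C_0$. Letting $Y\to\infty$,

$$\limsup_{M\to\infty}\,\langle y^{2n}\rangle_\Psi\le2(2C_0)^{2n}. \tag{12}$$

Consequently $\|P\Psi\|$ stays bounded for every polynomial $P$ in $t$ and the $A(w)$. These estimates are uniform over the ground space, so they also hold for mixtures.

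*(c) The classical limit.* Write $P\simeq\tilde P$ if the difference is $M^{-1}$ times a polynomial with bounded coefficients. Equation (7) and the product rule for $\tau_{\mathbf q}$ give

$$M[A(w),A(v)]\simeq A([w,v])-i(w,v'), \tag{13}$$

where $[w,v]$ is the pointwise flavor commutator. Thus all the generators commute as $M\to\infty$.

Take a countable dense family of symbols containing those used below, and a subsequence along which the expectations of all polynomials converge. The limit is a positive functional on a commutative algebra, whose generators are bounded by Eqs. (9) and (12). It is therefore an average $\mathsf E$ over classical values of $t$ and of a linear functional $\varrho(w)$. Operator inequalities hold almost surely in the limit, since they can be sandwiched between $P^\dagger$ and $P$.

For a real diagonal symbol $v$, complete the squares in Eq. (8) and use Eq. (10). Since the $Q_i$ are integers,

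$$t+\varrho(v)+\tfrac12(v,v)\ge\tfrac12\sum_\alpha\big\langle\operatorname{dist}(\bar v_\alpha,\mathbb Z)^2\big\rangle .$$

It follows that $\varrho(v)=(v,\rho)$ for a square-integrable diagonal $\rho$, and the inequality extends to all square-integrable $v$. Put $x=\bar\rho$ and choose $v=x-\rho-\lfloor x\rfloor-\frac12$. This gives

$$t\ge\sum_\alpha\langle k(x_\alpha)\rangle+\tfrac12(\rho-x,\rho-x). \tag{14}$$

Conversely, any smooth $\rho$ is realized by trial states that attain Eq. (14). Choose each $Q_i$ independently from the two integers adjacent to $x_\alpha(\mathbf R_i)$, with that mean. Put the bosons in coherent states whose amplitudes are the Fourier coefficients of $\rho_\alpha(\theta,\mathbf R_i)$. Then $A_0(b_k)$ has variance $O(1/M)$ and mean tending to $(b_k,\rho)$. By Eq. (10), the energy divided by $M$ tends to

$$\mathcal F[\rho]=\sum_\alpha\big\langle k(x_\alpha)-\tfrac12x_\alpha^2-\mu_\alpha x_\alpha\big\rangle+\tfrac12(\rho,(1+F)\rho).$$

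This functional is continuous in $L^2$, so $\lim E/M\le\inf\mathcal F$. In the true ground state $H/M$ has zero variance, and Eq. (14) gives $\mathcal F[\rho]\le\lim E/M$ almost surely. Hence $\rho$ almost surely minimizes $\mathcal F$.

Let $\Pi$ denote averaging over $\theta$. The overlap of $e^{i\mathbf q\cdot\mathbf R}$ with the basis function $(\mathbf q,m)$ has modulus $|J_m(q)|$, so $\Pi(1+F)^{-1}\Pi=\chi$. With $\rho_0=(1+F)^{-1}\chi^{-1}x$ we have $\Pi\rho_0=x$, and therefore

$$\mathcal F[\rho]=\mathcal E[x]+\tfrac12\big(\rho-\rho_0,(1+F)(\rho-\rho_0)\big).$$

Thus $x$ minimizes $\mathcal E$, and $\rho$ is given by Eq. (4). In particular,

$$\rho+U=x+\phi,\qquad\bar U=\phi. \tag{15}$$

*(d) The density of states.* For a diagonal symbol $v$, Eq. (13) gives

$$[H,A(v)]\simeq-iA\big((1+F)v'\big).$$

The classical value of the right side is $-i(v',x+\phi)=0$, and further commutators with $H$ have the same form. Thus the diagonal variables act as constants in nested commutators with $H$.

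For an orbital $\psi$,

$$[H,c^\dagger(\psi)]=c^\dagger\big((-i\partial_\theta+\tfrac12-\mu)\psi\big)+\sum_kf_k\Big[c^\dagger(\hat b_k\psi)A(b_k)+\frac{c^\dagger(\hat b_k^2\psi)}{2M}\Big]. \tag{16}$$

The $p$th moment of its spectral function is $\langle\{c(\psi),\operatorname{ad}_H^pc^\dagger(\psi)\}\rangle_\Psi$, where $\operatorname{ad}_H=[H,\cdot\,]$. Iterate Eq. (16), use $[A,c]=O(1/M)$, and average over the $M$ orbitals of level $n$. The moment converges to

$$\mathsf E\big\langle e^{-in\theta}(-i\partial_\theta+\tfrac12+U_\alpha-\mu_\alpha)^pe^{in\theta}\big\rangle .$$

At each $\mathbf R$ this differential operator has eigenvalues $\epsilon_{\alpha n'}$. Its eigenfunctions are analytic in $\theta$, so the limiting measure has exponential tails and is determined by its moments.

Equation (16) also bounds the second moment about $\omega=n$, uniformly in $n$. Level $n$ therefore puts weight $O(n^{-2})$ in any bounded window, and we may sum over $n$. Completeness of the $e^{in\theta}$ gives Eq. (5).

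*(e) The current.* For an interlayer symbol $w\propto|1\rangle\langle2|$,

$$[H,A(w)]\simeq A\big(-iw'-(\mu_1-\mu_2)w\big)+\sum_kf_kA(b_k)\,A\big((b_{k1}-b_{k2})w\big). \tag{17}$$

The classical value of this expression is $\varrho(\mathcal Lw)$, where $\mathcal L=-i\partial_\theta+D-\mu_1+\mu_2$. This operator has eigenfunctions $e^{ij\theta-iS}$ and eigenvalues $j+d$. We first show that $\varrho(w)=0$, so that there is no interlayer coherence.

In case (i), $\|N(\hat w)\Psi\|=\|(1-\Gamma_1)^{1/2}\hat w\,\Gamma_2^{1/2}\|_2$, where $\Gamma_{1,2}$ are the one-body density matrices. Let $\pi_\pm$ project onto $n\ge0$ and $n<0$, and write

$$\hat w=\pi_-\hat w+\pi_+\hat w\pi_++\pi_+\hat w\pi_- .$$

The number of holes and particles is at most $2T$, so the first two terms contribute $O(\sqrt M)$. The third does too, by smoothness in $\theta$. Hence $A(w)\Psi\to0$.

In case (ii), every polynomial $P$ satisfies

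$$\langle P^\dagger(H-E)P+P(H-E)P^\dagger\rangle_\Psi=\langle[P^\dagger,[H,P]]\rangle_\Psi=O(1/M),$$

and both terms on the left are nonnegative. Apply this to $P$ and to $P_1=[H,P]$. The Schwarz inequality gives

$$\|P_1\Psi\|^2=\langle P_1^\dagger(H-E)P\rangle_\Psi=O(1/M).$$

Thus $\varrho(\mathcal Lw)=0$ for all $w$. By Eq. (9), the interlayer part of $\varrho$ is a distribution in $\theta$ that is square integrable in $\mathbf R$. It must vanish wherever $\mathcal L$ is invertible, that is, wherever $d\notin\mathbb Z$. Since $d$ is a trigonometric polynomial, this is almost everywhere.

Now the $p$th moment of $I$ is $M\langle[A(w_0)^\dagger,\operatorname{ad}_H^pA(w_0)]\rangle_\Psi$, with $w_0=|1\rangle\langle2|$. Iterating Eq. (17) produces monomials with exactly one interlayer factor. When the outer commutator acts on a diagonal factor, an interlayer factor remains and the limit is zero. When it acts on the interlayer factor, Eq. (13) gives in total

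$$\mathsf E\big\langle(\rho_2-\rho_1)\,\mathcal L^p1\big\rangle .$$

By Eq. (15), $\rho_2-\rho_1=(\mathcal L-d+x_2-x_1)1$. The limiting moment is therefore

$$\mathsf E\sum_j\big\langle|z_j|^2(j+x_2-x_1)(j+d)^p\big\rangle .$$

The measure $VI(V)\,dV$ is positive, and the $z_j$ decay exponentially. The method of moments gives Eq. (6). ∎

We turn to the width of the gap. Minimality of $x$ requires $\mu_\alpha-\phi_\alpha$ to be a subgradient of the convex function $k$ at $x_\alpha$. The occupation $p_{\alpha n}=\min(1,\max(0,x_\alpha-n))$ is therefore one where $\epsilon_{\alpha n}<0$ and zero where $\epsilon_{\alpha n}>0$.

We define $\Delta$ as the mean energy needed to take an electron from a filled state to an empty state of the same level and flavor:

$$\Delta=\frac WG,\qquad W=\sum_{\alpha,n}\big[\langle p\rangle\langle(1-p)\epsilon\rangle-\langle1-p\rangle\langle p\epsilon\rangle\big],\qquad G=\sum_{\alpha,n}\langle p\rangle\langle1-p\rangle,$$

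with the indices of $p$ and $\epsilon$ suppressed. When one level is partly filled, $\Delta$ is the distance between the centroids of its empty and filled parts in Eq. (5). A first-moment measure of this kind was used at high fields in Ref. [14].

Let $\nu_\alpha$ be the fractional part of $\langle x_\alpha\rangle$, and suppose that $\sigma=\sum_\alpha\nu_\alpha(1-\nu_\alpha)>0$. Let $\gamma_+$ be the largest eigenvalue of $-u(q)$ over the allowed $\mathbf q\neq0$, and put

$$\gamma_-=\frac1\sigma\sum_\alpha\max_{\mathbf q\ne0}\sum_{l\ge1}\frac{2\sin^2\pi l\nu_\alpha}{\pi^2l^2}\,\big[-u_{\alpha\alpha}(lq)\big].$$

The weights in the inner sum add to $\nu_\alpha(1-\nu_\alpha)$. Since $\chi>0$, and $u=0$ beyond the cutoff, we have $0\le\gamma_-\le\gamma_+<1$.

**Result 2.** *Every minimizer with $\sigma>0$ satisfies, in ordinary units,*

$$\gamma_-\,\hbar\omega_c\ \le\ \Delta\ \le\ \gamma_+\frac{1-\gamma_-}{1-\gamma_+}\,\hbar\omega_c. \tag{18}$$

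*The slope is strictly positive if $u_{\alpha\alpha}(q)<0$ for some allowed $\mathbf q\neq0$ and some flavor with $\nu_\alpha\ne0$. It is zero if $u(q)\ge0$ for all $\mathbf q\neq0$. If only one level, of flavor $\alpha$, is partly filled, the upper bound improves to $\max_{\mathbf q\ne0}[-u_{\alpha\alpha}(q)]\,\hbar\omega_c$.*

To prove this, put $\xi=x-\langle x\rangle$. Summing over $n$ gives $W=-(\xi,u\xi)$.

Let $Z_\alpha$ be an integer random variable with $\operatorname{Prob}(Z_\alpha>n)=\langle p_{\alpha n}\rangle$. Its mean is $\langle x_\alpha\rangle$, and the mean of $Z_\alpha^2/2$ is $\langle k(x_\alpha)\rangle$. With $\Sigma=\sum_\alpha\operatorname{Var}Z_\alpha$, it follows that

$$2\big(\mathcal E[x]-\mathcal E[\langle x\rangle]\big)=\Sigma-\sigma-W.$$

Compare $x$ with stripes that have the same mean fillings and alternate between adjacent integers. Averaging over independent translations of the flavors removes the cross terms. The best such stripes give the value $-\gamma_-\sigma$ for this difference. Since also $(\xi,\xi)\le\Sigma$,

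$$\gamma_-\sigma+\Sigma-\sigma\le W\le\gamma_+\Sigma. \tag{19}$$

The periodic extension of $p(1-p)$ is subadditive, so $G\ge\sigma$. Further, $G$ is half the mean of $\sum_\alpha|Z_\alpha-\tilde Z_\alpha|$, where the $\tilde Z_\alpha$ are independent copies. These differences are integers, so $G\le\Sigma$.

Equation (19) now gives $W\ge\gamma_-\Sigma\ge\gamma_-G$. It also gives $\Sigma\le\sigma(1-\gamma_-)/(1-\gamma_+)$, and Eq. (18) follows.

If $u_{\alpha\alpha}(q)<0$, a small cosine modulation in place of the stripes shows that $W>0$. If $u\ge0$, then $\gamma_+=0$. With one partly filled level, $\xi$ has a single component and $G=\Sigma=\sigma$, which gives the last statement. ∎

For an isolated layer with spin, $F_m$ has the usual eigenvalues $F_m^s$ and $F_m^a$. Restoring $R_c$,

$$u_{\uparrow\uparrow}(q)=\frac12\Big[\sum_m\frac{J_m^2(qR_c)}{1+F_m^s}\Big]^{-1}+\frac12\Big[\sum_m\frac{J_m^2(qR_c)}{1+F_m^a}\Big]^{-1}-1. \tag{20}$$

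The condition $\sigma>0$ is easily met. Since $0\le k(x)-x^2/2\le\frac18$, comparison with the uniform state $x=(1+F_0)^{-1}\mu$ shows that the total filling is within $(1+F_0^s)^{-1/2}$ of its value in that state. For $F_0^s>3$ the gate can therefore make it nonintegral.

At the first zero of $J_0$, $qR_c\approx2.405$, both $F_0^s$ and $F_0^a$ drop out of Eq. (20), while every other $J_m$ is nonzero. Suppose that this wave vector is allowed and lies below the cutoff. If the higher harmonics are nonpositive and not all zero, as for screened exchange, the linear gap is then open however strong the direct repulsion is. Conversely, if every $F_m\ge0$, then $\chi\le1$ and the slope vanishes.

Equation (20) can be checked against the weak-coupling theory. Keeping only $F_0^s=2/qa_B$, with $a_B$ the Bohr radius, gives the Hartree potential divided by

$$1+\frac2{qa_B}\big[1-J_0^2(qR_c)\big].$$

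This is the dielectric function of Ref. [7]. At a zero of $J_0$, the term of first order in the exchange harmonics $F_m^s=F_m^a$ is $\sum_mF_m^aJ_m^2$. By the addition theorem for Bessel functions, this is the Fock potential of the screened interaction, as in Ref. [6]. The $B^2$ gap of Ref. [4] is $o(\hbar\omega_c)$ and does not affect the limit.

Beyond first order the behavior can differ qualitatively. Take $F_0^s\to\infty$ and $F_0^a=-a$ in Eq. (20), with no higher harmonics. Writing $z=J_0^2(qR_c)$,

$$u_{\uparrow\uparrow}=\frac12\Big[\frac1{1-z}+\frac{1-a}{1-a+az}\Big]-1 .$$

For $a\le\frac12$ this is nonnegative, so a single partly filled level has no linear gap. For $a>\frac12$ its minimum is $\sqrt{a(1-a)}-\frac12<0$, reached away from the zeros of $J_0$. A linear gap then opens with no help from the higher harmonics, well before the Stoner instability at $a=1$.

Equation (6) also describes inter-LL tunneling. The terms with $j\ne0$ need no scattering in the barrier. They arise because the two layers impose different potentials along the same cyclotron orbit.

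Consider uncoupled layers in the same translation-averaged state, with one partly filled level. To lowest order in $D-\bar D$ we have $|z_1|^2=|D_1|^2$, where $D_1$ is the first harmonic of $D$. This weight is symmetric under exchange of the layers, while $d$ and $x_2-x_1$ are odd. To that order, the first satellite has mean voltage

$$eV_1=\hbar\omega_c\Big[1+\frac{\mathsf E\langle|D_1|^2(x_2-x_1)d\rangle}{\mathsf E\langle|D_1|^2\rangle}\Big].$$

Convexity of $k$ gives $(x_2-x_1)d\ge0$. The satellite is thus shifted upward by a fraction of $\hbar\omega_c$ that does not depend on $B$ at fixed partial filling. This is consistent in form with the constant enhancement factor, about 1.1, reported in Ref. [3].

Our results apply to a clean system at zero temperature, with spin-flip Landau terms omitted. The limit $B\to0$ is taken at fixed sample size and cutoff in units of $R_c$, although both may be arbitrarily large. The gap quoted in Ref. [3] is a splitting of conductance peaks in a disordered sample. We do not claim to calculate its coefficient 0.45, or to explain why the same slope persists for $\nu<1$.

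In conclusion, for the Landau Hamiltonian the linear dependence of the weak field gap on $B$ is asymptotically exact at any stable coupling. The lineshape follows from the variational problem (3), and the slope is bounded explicitly by the Landau parameters through Eqs. (2) and (18).

---

[1] J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **69**, 3804 (1992).

[2] S. He, P. M. Platzman, and B. I. Halperin, Phys. Rev. Lett. **71**, 777 (1993).

[3] N. Turner *et al.*, arXiv:cond-mat/9503040.

[4] I. L. Aleiner, H. U. Baranger, and L. I. Glazman, Phys. Rev. Lett. **74**, 3435 (1995).

[5] L. S. Levitov and A. V. Shytov, arXiv:cond-mat/9510006.

[6] A. A. Koulakov, M. M. Fogler, and B. I. Shklovskii, Phys. Rev. Lett. **76**, 499 (1996); M. M. Fogler, A. A. Koulakov, and B. I. Shklovskii, Phys. Rev. B **54**, 1853 (1996).

[7] I. L. Aleiner and L. I. Glazman, Phys. Rev. B **52**, 11296 (1995).

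[8] R. Moessner and J. T. Chalker, Phys. Rev. B **54**, 5006 (1996).

[9] H. Westfahl, A. H. Castro Neto, and A. O. Caldeira, arXiv:cond-mat/9611004.

[10] M. Ye and Y. Wang, arXiv:2408.06409. For interactions and quantum oscillations in this framework, see arXiv:2506.20735.

[11] S. Chen and L. V. Delacrétaz, arXiv:2510.07583.

[12] K. Hepp and E. H. Lieb, Ann. Phys. (N.Y.) **76**, 360 (1973); G. A. Raggio and R. F. Werner, Helv. Phys. Acta **62**, 980 (1989).

[13] F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[14] R. Haussmann, H. Mori, and A. H. MacDonald, Phys. Rev. Lett. **76**, 979 (1996).
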